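\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\den}{den}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\mi}{\mathfrak m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Limit Depth of Weighted Paths]{The Limit Depth of Powers of Edge Ideals of Weighted Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of an edge-weighted path. We prove that computing the limit of $\depth R/I^n$ is NP-hard. Already for paths with six vertices, this limit cannot be described by polynomial inequalities and congruences in the weights, and the index of depth stability is unbounded. These results follow from a theorem which, for a class of paths, ties the limit to the least solution of a system of linear Diophantine inequalities.
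\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$. If $I$ is a homogeneous ideal of a polynomial ring $R$ over $K$, then by a theorem of Brodmann \cite{B} the sequence $\depth R/I^n$ is eventually constant. Its eventual value, the \emph{limit depth} of $I$, satisfies Burch's inequality
\begin{equation}\label{burch}
\lim_{n\to\infty}\depth R/I^n\le \dim R-\ell(I),
\end{equation}
in which $\ell(I)$ denotes the analytic spread. The first exponent from which the sequence is constant is the \emph{index of depth stability} $\dstab(I)$.

Both invariants are understood for the edge ideal of a graph. T.~N.~Trung \cite{Tr} proved that the limit depth is the number of bipartite components, that \eqref{burch} is an equality, and that $\dstab(I)<\dim R$. A formula for $\dstab(I)$ was later found by Lam, Trung and Trung \cite{LTT}.

Now give each edge $\{i,j\}$ a positive integer weight $w_{ij}$. Following Paulsen and Sather-Wagstaff \cite{PS}, the edge ideal of the weighted graph is generated by the monomials $(x_ix_j)^{w_{ij}}$. Depths of its powers have been computed only under strong conditions on the weights, for instance for integrally closed paths \cite{LVZ}, increasing trees \cite{HLTZ} and increasing paths \cite{LLVZ}. A computer example in \cite{LTZ} shows that a power can have depth zero even when the graph is a tree. Li, Lu, Vu and Zhu \cite{LLVZ} single out the limit depth of an arbitrary weighted path as an open case.

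The known answers suggest looking for a formula which compares the weights with one another. The purpose of this paper is to show that there is no such formula, and that, unless $\mathrm P=\mathrm{NP}$, there is no efficiently computable formula of any kind. For a sequence of positive integers we write
$$I(w_0,\ldots,w_m):=\big((x_jx_{j+1})^{w_j}\mid j=0,\ldots,m\big)\subseteq R=K[x_0,\ldots,x_{m+1}].$$
Our first main result is unconditional and concerns six vertices.

\medskip

\noindent{\bf Theorem \ref{six}.} {\it Let $Z$ be the set of all $(w_0,\ldots,w_4)$ for which $I(w_0,\ldots,w_4)$ has limit depth zero.
\begin{enumerate}
\item There are no integer $c\ge1$ and semialgebraic set $X\subseteq\R^5$ such that $Z$ and $X$ contain the same points of $(c\Z_{>0})^5$.
\item The numbers $\dstab(I(w_0,\ldots,w_4))$ are unbounded on $Z$.
\end{enumerate}}

\medskip

Thus no finite list of polynomial inequalities and of congruences with fixed moduli decides whether the limit depth vanishes. In the second main result the length of the path varies and the weights are written in binary.

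\medskip

\noindent{\bf Theorem \ref{hard}.} {\it It is NP-hard to compute the limit depth of the edge ideal of a weighted path. More precisely, it is NP-hard to decide whether \eqref{burch} is an equality, even for paths with $\dim R-\ell(I)=1$.}

\medskip

Both theorems are deduced from Theorem \ref{threshold}. There we fix $w_1,\ldots,w_m$, subject to a condition on the alternating sums of their reciprocals, and let $w_0$ vary. The limit depth passes from $0$ to $1$ when $w_0$ crosses, up to an explicit error, the least value of $w_1g_1$ on the nonzero integer solutions of
\begin{equation}\label{system}
\begin{gathered}
w_1g_1\ge w_2g_2\le w_3g_3\ge\cdots\le w_{m-1}g_{m-1}\ge w_mg_m,\\
g_2+g_4+\cdots+g_m\ge g_1+g_3+\cdots+g_{m-1}.
\end{gathered}
\end{equation}

Our method is to express the nonvanishing of a multigraded piece of local cohomology by integer linear inequalities. This technique rests on a formula of Takayama \cite{Ta}; see \cite{Tr} for its use with edge ideals. The encoding of NP-complete problems in simultaneous Diophantine approximation is due to Lagarias \cite{La}, and one-sided approximation was treated by Eisenbrand and Rothvo\ss{} \cite{ER}. The arithmetic part of our reduction is of the same kind. Certain path-like integer programs are also known to be hard \cite{BLPPR}. In such a program the right-hand side is given, whereas the depth of $R/I^n$ depends on all right-hand sides at once. Controlling all of them is the role of the weight $w_0$.

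Section 1 contains a criterion for depth zero and the basic properties of the system \eqref{system}. Theorem \ref{threshold} is proved in Section 2. We apply it to paths with six vertices in Section 3, and to the complexity of the limit depth in Section 4. Nothing depends on the field $K$.

\section{Preliminary}

Let $m\ge1$ and $I=I(w_0,\ldots,w_m)$. We put $f_j:=(x_jx_{j+1})^{w_j}$ and $\mi:=(x_0,\ldots,x_{m+1})$. Vectors in $\Z^{m+1}$ are indexed by the edges $0,\ldots,m$, and $e_0,\ldots,e_m$ are the unit vectors. For $z\in\Z^{m+1}$ let $|z|:=z_0+\cdots+z_m$ and
$$L_0(z):=w_0z_0,\qquad L_{m+1}(z):=w_mz_m,$$
$$L_i(z):=w_{i-1}z_{i-1}+w_iz_i\quad(1\le i\le m).$$
If $z\in\N^{m+1}$, then $L_i(z)$ is the exponent of $x_i$ in $f_0^{z_0}\cdots f_m^{z_m}$. Hence, for $\alpha=(\alpha_0,\ldots,\alpha_{m+1})\in\N^{m+2}$, we have $x^\alpha\in I^n$ exactly when the system
\begin{equation}\label{member}
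z\in\N^{m+1},\qquad |z|\ge n,\qquad L_i(z)\le\alpha_i\quad(0\le i\le m+1)
\end{equation}
has a solution. The following lemma is the case of cohomological degree zero in Takayama's formula \cite{Ta}.

\begin{lem}\label{zero}
We have $\depth R/I^n=0$ if and only if there is $\alpha\in\N^{m+2}$ such that \eqref{member} has no solution, but has one whenever a single inequality $L_i(z)\le\alpha_i$ is omitted.
\end{lem}

\begin{proof}
The condition says that $x^\alpha\notin I^n$ and that, for each $i$, some power of $x_i$ multiplies $x^\alpha$ into $I^n$. The monomials with these properties form a basis of $H^0_\mi(R/I^n)$.
\end{proof}

The first two vertices give a necessary condition for depth zero.

\begin{lem}\label{pair}
Assume that $\depth R/I^n=0$. Then there are $\alpha\in\N^{m+2}$ and $p,q\in\N^{m+1}$ such that \eqref{member} has no solution and
\begin{enumerate}
\item $|p|=n$, $L_1(p)=\alpha_1+1$, and $L_i(p)\le\alpha_i$ for $i\ne1$;
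\item $|q|=n-1$, $L_1(q)\le\alpha_1-w_0$, and $L_i(q)\le\alpha_i$ for all $i$;
\item $w_1(p_1-q_1)>w_0$.
\end{enumerate}
In particular, $n>w_0/w_1$.
\end{lem}

\begin{proof}
Choose a monomial $x^\alpha$ with $I^n:x^\alpha=\mi$. Since $x_1x^\alpha\in I^n$ and $x^\alpha\notin I^n$, there is a vector $p$ as in (1). In the same way there is $q'\in\N^{m+1}$ with $|q'|=n$, $L_0(q')=\alpha_0+1$, and $L_i(q')\le\alpha_i$ for $i\ne0$. From $L_0(q')>L_0(p)$ we get $q'_0>p_0$. Hence $q:=q'-e_0$ lies in $\N^{m+1}$, satisfies (2), and has $q_0\ge p_0$. It follows that
$$w_1(p_1-q_1)=L_1(p)-L_1(q)+w_0(q_0-p_0)\ge w_0+1.$$
The last assertion holds because $n\ge p_1\ge p_1-q_1$.
\end{proof}

We next introduce the class of paths to be studied. Define $\lambda_1:=0$ and $\lambda_{i+1}:=1/w_i-\lambda_i$ for $1\le i\le m$, so that
$$\lambda_{i+1}=\frac1{w_i}-\frac1{w_{i-1}}+\cdots+\frac{(-1)^{i-1}}{w_1}.$$
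Since $w_j(\lambda_j+\lambda_{j+1})=1$ for $1\le j\le m$, we have
\begin{equation}\label{dual}
|z|=\sum_{i=2}^{m+1}\lambda_iL_i(z)\qquad\text{for all }z\in\Z^{m+1}\text{ with }z_0=0.
\end{equation}

\begin{defn}
Let $m\ge2$ be even and put $\lambda:=\min\{\lambda_2,\ldots,\lambda_m\}$. The weighted path is \emph{admissible} if $0<2\lambda_{m+1}\le\lambda$.
\end{defn}

This condition does not involve $w_0$. We assume it for the rest of this section and throughout Section 2. Since $1/w_j=\lambda_j+\lambda_{j+1}\ge\lambda$, it implies
\begin{equation}\label{small}
w_j\le1/\lambda\qquad(1\le j\le m).
\end{equation}

For $g=(g_1,\ldots,g_m)\in\Z^m$ put $\hat g:=(0,-g_1,g_2,-g_3,\ldots,g_m)\in\Z^{m+1}$. Then $L_1(\hat g)=-w_1g_1$, $L_{m+1}(\hat g)=w_mg_m$, and
$$L_i(\hat g)=(-1)^i(w_ig_i-w_{i-1}g_{i-1})\qquad(2\le i\le m).$$
Let $\C$ be the set of nonzero integer solutions of \eqref{system}, that is,
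$$\C=\{g\in\Z^m\setminus\{0\}\ :\ |\hat g|\ge0\text{ and }L_i(\hat g)\le0\text{ for }2\le i\le m\}.$$
We also set
$$V(g):=\sum_{i=2}^m|w_ig_i-w_{i-1}g_{i-1}|.$$

\begin{lem}\label{positive}
If $g\in\C$, then all entries of $g$ are positive and
$$\lambda V(g)\le2\lambda_{m+1}w_1g_1.$$
\end{lem}

\begin{proof}
By \eqref{dual},
\begin{equation}\label{var}
0\le|\hat g|\le\lambda_{m+1}w_mg_m-\lambda V(g).
\end{equation}
Thus $g_m\ge0$. If $g_m=0$, then $V(g)=0$ and $g=0$, which is excluded. So $g_m>0$, and admissibility gives $V(g)\le w_mg_m/2$. Therefore
$$w_jg_j\ge w_mg_m-V(g)\ge w_mg_m/2>0\qquad(1\le j\le m).$$
In particular $w_mg_m\le2w_1g_1$, and the inequality follows from \eqref{var}.
\end{proof}

To construct vectors we use the following rounding. For $\theta\in\R$ and $2\le i\le m+1$, let $u(\theta,i)\in\Z^{m+1}$ have $j$-th entry $\lfloor(-1)^j\theta/w_j\rfloor$ for $1\le j<i$, and all other entries zero.

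\begin{lem}\label{round}
The vector $u=u(\theta,i)$ satisfies
$$L_1(u)\le-\theta,\qquad L_i(u)\le(-1)^{i-1}\theta,\qquad L_k(u)\le0\ \text{ for }k\ne1,i,$$
and $|u|>(-1)^{i-1}\lambda_i\theta-m$.
\end{lem}

\begin{proof}
The bounds on the $L_k(u)$ follow from $w_ju_j\le(-1)^j\theta$ for $1\le j<i$. For the last one, add the inequalities $u_j>(-1)^j\theta/w_j-1$ and use $\sum_{j=1}^{i-1}(-1)^j/w_j=(-1)^{i-1}\lambda_i$.
\end{proof}

If $\lambda_{m+1}\theta\ge m$, then Lemma \ref{round} shows that $u(\theta,m+1)=\hat g$ for some $g\in\C$. So $\C$ is not empty, and
$$\mu:=\min\{w_1g_1\mid g\in\C\}$$
is a positive integer by Lemma \ref{positive}.

\begin{lem}\label{short}
There is $g\in\C$ such that $w_jg_j\le\mu+2m/\lambda$ for all $j=1,\ldots,m$.
\end{lem}

\begin{proof}
If $\lambda_{m+1}\mu\ge m$, take $g\in\C$ with $\hat g=u(\mu,m+1)$. Then $w_jg_j<\mu+w_j\le\mu+1/\lambda$ by \eqref{small}. If $\lambda_{m+1}\mu<m$, take $g\in\C$ with $w_1g_1=\mu$. Then $V(g)<2m/\lambda$ by Lemma \ref{positive}, and $w_jg_j\le\mu+V(g)$.
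\end{proof}

We end this section by computing the right-hand side of \eqref{burch}.

\begin{lem}\label{spread}
For an admissible path, $\dim R-\ell(I)=1$.
\end{lem}

\begin{proof}
For a small rational number $\tau>0$ put $\deg x_0:=1/w_0-\tau$ and $\deg x_i:=\lambda_i+(-1)^{i-1}\tau$ for $1\le i\le m+1$. All these degrees are positive, and every $f_j$ has degree $1$. Hence the fiber ring $\bigoplus_{n\ge0}I^n/\mi I^n$ is isomorphic to $K[f_0,\ldots,f_m]$. The exponent vectors of the $f_j$ are linearly independent, so $\ell(I)=m+1$.
\end{proof}

\section{Depths of powers of edge ideals of admissible paths}

By Lemma \ref{spread}, the limit depth of an admissible path is $0$ or $1$. We first give a condition under which it is $0$.

\begin{prop}\label{light}
If $\mu>\max\{w_0,1/\lambda\}$, then $\depth R/I^n=0$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Choose $g\in\C$ with $g_m$ as small as possible, and let $N$ be the largest entry of $g$. Given $n\ge mN$, choose $p\in\N^{m+1}$ with $|p|=n$, $p_0=0$, and $p_j\ge N$ for $j\ge1$. Define $\alpha\in\N^{m+2}$ by
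$$\alpha_i:=\begin{cases}
L_1(p)-1&\text{if }i=1,\\
L_{m+1}(p)+w_m(g_m-1)&\text{if }i=m+1,\\
L_i(p)&\text{otherwise.}
\end{cases}$$
We check the conditions of Lemma \ref{zero}.

Suppose that $z$ solves \eqref{member}. As $\alpha_0=0$, we have $z_0=0$, so $z=p+\hat v$ with $v\in\Z^m$. The inequality at the vertex $1$ gives $v_1>0$. The inequalities at $2,\ldots,m$, together with $|z|\ge n$, then give $v\in\C$. The inequality at $m+1$ gives $v_m<g_m$, contrary to the choice of $g$. Thus \eqref{member} has no solution.

It remains to find, for each $i$, a vector $z$ which satisfies all of \eqref{member} except possibly $L_i(z)\le\alpha_i$. The vectors below are nonnegative because $p_j\ge N\ge g_j\ge1$ for $j\ge1$.

{\it Case $1$: $i\in\{0,1,m+1\}$.} For $i=1$ take $z=p$, and for $i=m+1$ take $z=p+\hat g$. For $i=0$ take $z=p+\hat g+e_0-e_m$. The last vector has $L_{m+1}(z)=\alpha_{m+1}$, and since $w_1g_1\ge\mu>w_0$,
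$$L_1(z)=L_1(p)-w_1g_1+w_0\le\alpha_1.$$

Now let $2\le i\le m$, and write $g=a+b$ with
$$a:=(g_1,\ldots,g_{i-1},0,\ldots,0),\qquad b:=(0,\ldots,0,g_i,\ldots,g_m).$$
Then $L_k(\hat a)\le0$ and $L_k(\hat b)\le0$ for all $k\in\{2,\ldots,m\}\setminus\{i\}$, and $|\hat a|+|\hat b|\ge0$.

{\it Case $2$: $2\le i\le m$ and $i$ is odd.} Here $L_i(\hat b)=-w_ig_i<0$. The vector $b$ is nonzero and has a zero entry, so $b\notin\C$ by Lemma \ref{positive}. This forces $|\hat b|<0$, and hence $|\hat a|>0$. Take $z=p+\hat a$. It has $L_1(z)=L_1(p)-w_1g_1\le\alpha_1$ and $L_{m+1}(z)=L_{m+1}(p)\le\alpha_{m+1}$.

{\it Case $3$: $2\le i\le m$ and $i$ is even.} Here $L_i(\hat a)=-w_{i-1}g_{i-1}<0$ and $L_{m+1}(\hat a)=0$. Since $a_m=0$, we have $V(a)\ge w_1g_1\ge\mu$. So \eqref{dual} yields
$$|\hat a|\le-\lambda V(a)\le-\lambda\mu<-1.$$
Therefore $|\hat b|\ge2$. Take $z=p+\hat b-e_1-e_m$. It has $|z|\ge n$, $L_1(z)=L_1(p)-w_1\le\alpha_1$ and $L_{m+1}(z)=\alpha_{m+1}$.
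\end{proof}

In the opposite direction we have to rule out every degree $\alpha$. We show that a large weight $w_0$ keeps the two vectors of Lemma \ref{pair} far apart along the whole path. An element of $\C$ then fits between them.

\begin{prop}\label{heavy}
If $w_0\ge\mu+m(m+1)/\lambda$, then $\depth R/I^n\ge1$ for all $n\ge1$.
\end{prop}

\begin{proof}
Suppose that $\depth R/I^n=0$, and take $\alpha,p,q$ as in Lemma \ref{pair}. We obtain a contradiction by finding a solution of \eqref{member}. Put $\theta:=m/\lambda$, so that $\theta\ge1$ by \eqref{small} and $w_0\ge\mu+(m+1)\theta$. Let
$$d_j:=(-1)^jw_j(q_j-p_j)\qquad(1\le j\le m).$$
Then $d_1>w_0$ and
\begin{equation}\label{diff}
L_i(q)-L_i(p)=(-1)^{i-1}(d_{i-1}-d_i)\qquad(2\le i\le m).
\end{equation}

{\it Claim:} $d_i\ge w_0-(i-1)\theta$ for $i=1,\ldots,m$.

If not, let $i$ be the first index where this fails. Then $i\ge2$, $d_{i-1}-d_i>\theta$, and $d_j\ge\theta$ for $1\le j<i$. Since $p$ and $q$ are nonnegative integer vectors, the last inequalities show that, for $1\le j<i$,
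\begin{equation}\label{room}
p_j\ge\lceil\theta/w_j\rceil\ \text{ if $j$ is odd},\qquad q_j\ge\lceil\theta/w_j\rceil\ \text{ if $j$ is even}.
\end{equation}

{\it Case $1$: $i$ is odd.} By \eqref{diff}, $L_i(p)<L_i(q)-\theta\le\alpha_i-\theta$. Let $z:=p+u(\theta,i)$, which is nonnegative by \eqref{room}. Lemma \ref{round} gives
$$L_1(z)\le\alpha_1+1-\theta\le\alpha_1,\qquad L_i(z)\le L_i(p)+\theta\le\alpha_i,$$
and $L_k(z)\le L_k(p)\le\alpha_k$ for $k\ne1,i$. Moreover $|z|>n+\lambda_i\theta-m\ge n$. So $z$ solves \eqref{member}.

{\it Case $2$: $i$ is even.} By \eqref{diff}, $L_i(q)<L_i(p)-\theta\le\alpha_i-\theta$. Let $z:=q+u(-\theta,i)$, which is nonnegative by \eqref{room}. Lemma \ref{round} gives
$$L_1(z)\le\alpha_1-w_0+\theta\le\alpha_1,\qquad L_i(z)\le L_i(q)+\theta\le\alpha_i,$$
and $L_k(z)\le L_k(q)\le\alpha_k$ for $k\ne1,i$. Moreover $|z|>n-1+\lambda_i\theta-m\ge n-1$, so the integer $|z|$ is at least $n$. Again $z$ solves \eqref{member}.

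Both cases are impossible, and the claim follows.

By the claim, $d_j\ge w_0-(m-1)\theta\ge\mu+2m/\lambda$ for all $j$. Lemma \ref{short} therefore provides $g\in\C$ with $w_jg_j\le d_j$ for all $j$. Put $z:=p+\hat g$. For $j\ge1$ the entry $z_j$ lies between $p_j$ and $q_j$, so $z\in\N^{m+1}$ and $L_{m+1}(z)\le\alpha_{m+1}$. Since $g\in\C$, we have $|z|\ge n$ and $L_i(z)\le L_i(p)\le\alpha_i$ for $i=0,2,\ldots,m$. Finally, $L_1(z)=\alpha_1+1-w_1g_1\le\alpha_1$. Thus $z$ solves \eqref{member}, a contradiction.
\end{proof}

\begin{thm}\label{threshold}
Let $I=I(w_0,\ldots,w_m)$ be the edge ideal of an admissible path. Then $\dim R-\ell(I)=1$ and
$$\lim_{n\to\infty}\depth R/I^n=\begin{cases}
0&\text{if }\mu>\max\{w_0,1/\lambda\},\\
1&\text{if }\mu\le w_0-m(m+1)/\lambda.
\end{cases}$$
In the first case $\dstab(I)>w_0/w_1$.
\end{thm}

\begin{proof}
Combine Lemma \ref{spread} and \eqref{burch} with Propositions \ref{light} and \ref{heavy}. For the last statement apply Lemma \ref{pair} with $n=\dstab(I)$.
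\end{proof}

The paths needed in the next two sections are obtained as follows.

\begin{lem}\label{build}
Let $\delta_1,\ldots,\delta_h$ be rational numbers, where $h\ge2$, and put $\gamma_k:=\delta_1+\cdots+\delta_k$ and $\varepsilon:=\gamma_h$. Assume that
$$1/4\le\gamma_k\le3/4\quad(1\le k<h),\qquad 0<\varepsilon\le1/8.$$
Let $m:=2h$, and let $w$ be a positive integer such that
$$w_{2k-1}:=w,\qquad w_{2k}:=w/(1+\delta_k)\qquad(1\le k\le h)$$
are integers. Then:
\begin{enumerate}
\item For every $w_0$ the path is admissible, and $1/\lambda\le4w$.
\item Let $t$ be a positive integer with $8\varepsilon t<1$. There is $g\in\C$ with $g_1=t$ if and only if $\sum_{k=1}^h\lfloor t\delta_k\rfloor\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The weights are positive because $\delta_k\ge-3/4$. With $\gamma_0:=0$, induction on $k$ gives $w\lambda_{2k}=1-\gamma_{k-1}$ and $w\lambda_{2k+1}=\gamma_k$. Hence $\lambda\ge1/(4w)$ and $\lambda_{m+1}=\varepsilon/w$.

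(2) If $g\in\C$ and $g_1=t$, then $V(g)\le8\varepsilon tw<w$ by Lemma \ref{positive}. For odd $j$ we have $w|g_j-t|\le V(g)$, so $g_j=t$. When all entries with odd index equal $t$, the system \eqref{system} reads
$$g_{2k}\le t+\lfloor t\delta_k\rfloor\quad(1\le k\le h),\qquad g_2+g_4+\cdots+g_{2h}\ge ht.$$
It is solvable exactly when $\sum_k\lfloor t\delta_k\rfloor\ge0$.
\end{proof}

\section{The limit depth of paths with six vertices}

For six vertices the number $\mu$ has a simple meaning. If $\xi<\eta$, let $\den[\xi,\eta]$ be the least positive integer $t$ such that $y/t\in[\xi,\eta]$ for some $y\in\Z$.

\begin{prop}\label{den}
Let $\xi,\eta$ be rational numbers with $1/4\le\eta\le3/4$ and $0<\eta-\xi\le1/8$. Let $T$ and $w$ be positive integers such that
\begin{equation}\label{curve}
(w_0,\ldots,w_4):=\Big(Tw,\ w,\ \frac w{1+\eta},\ w,\ \frac w{1-\xi}\Big)
\end{equation}
is an integer vector. Then the limit depth of $I(w_0,\ldots,w_4)$ is $0$ if $\den[\xi,\eta]>\max\{T,4\}$, and it is $1$ if $\den[\xi,\eta]\le T-80$.
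\end{prop}

\begin{proof}
By Lemma \ref{build} with $(\delta_1,\delta_2)=(\eta,-\xi)$, the path is admissible and $1/\lambda\le4w$. As $m(m+1)=20$, Theorem \ref{threshold} reduces the assertion to the equality $\mu=w\den[\xi,\eta]$. In this case \eqref{system} reads
$$g_2\le(1+\eta)\min\{g_1,g_3\},\qquad g_4\le(1-\xi)g_3,\qquad g_2+g_4\ge g_1+g_3.$$
If $t\ge1$ and $y/t\in[\xi,\eta]$, then $(t,t+y,t,t-y)\in\C$. Hence $\mu\le w\den[\xi,\eta]$. Conversely, let $g\in\C$, and put $t:=\min\{g_1,g_3\}\ge1$ and $y:=g_2-t$. Then $y\le\eta t$, and since $\xi>0$,
$$y\ge(g_1-t)+(g_3-g_4)\ge\xi g_3\ge\xi t.$$
Therefore $g_1\ge t\ge\den[\xi,\eta]$.
\end{proof}

\begin{exm}
Take $[\xi,\eta]=[3/8,2/5]$ and $w=35$. Then $(w_1,\ldots,w_4)=(35,25,35,56)$, $\lambda=2/175$ and $\mu=175$, attained at $g=(5,7,5,3)$. By Theorem \ref{threshold}, the limit depth of $I(w_0,35,25,35,56)$ is $0$ for $w_0\le174$ and $1$ for $w_0\ge1925$.
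\end{exm}

When a short interval slides along the real line, its least denominator oscillates. This gives our first main result.

\begin{thm}\label{six}
Let $Z$ be the set of all $(w_0,\ldots,w_4)$ for which $I(w_0,\ldots,w_4)$ has limit depth zero.
\begin{enumerate}
\item There are no integer $c\ge1$ and semialgebraic set $X\subseteq\R^5$ such that $Z$ and $X$ contain the same points of $(c\Z_{>0})^5$.
\item The numbers $\dstab(I(w_0,\ldots,w_4))$ are unbounded on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c,N\ge1$ be integers and put $T:=3N+80$. Only finitely many fractions with denominator at most $T$ lie in $[0,1]$. So we can choose rational numbers
$$1/3=\eta_0<\eta_1<\cdots<\eta_{2N}=2/3$$
and a rational $\varepsilon\in(0,1/8]$ such that $\eta_{2k}=(N+k)/(3N)$ for $0\le k\le N$, while $\den[\eta_j-\varepsilon,\eta_j]>T$ for every odd $j$. For even $j$ we have $\den[\eta_j-\varepsilon,\eta_j]\le3N=T-80$.

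For $\eta\in[1/3,2/3]$, let $\Phi(\eta)$ be the vector \eqref{curve} with $\xi=\eta-\varepsilon$. Choose $w$ so that $\Phi(\eta_j)\in(c\Z_{>0})^5$ for $j=0,\ldots,2N$. By Proposition \ref{den},
\begin{equation}\label{alternate}
\Phi(\eta_j)\in Z\quad\text{if and only if}\quad j\text{ is odd}.
\end{equation}
The path with weights $\Phi(\eta_1)$ has index of depth stability greater than $w_0/w_1=T$ by Lemma \ref{pair}. As $N$ is arbitrary, (2) follows.

Suppose that $c$ and $X$ are as in (1). Membership in $X$ depends only on the signs of finitely many polynomials; let $D$ be the sum of their degrees. If $F$ is one of them and has degree $d$, then
$$(1+\eta)^d(1-\eta+\varepsilon)^dF(\Phi(\eta))$$
is a polynomial in $\eta$ of degree at most $2d$, with the same sign as $F(\Phi(\eta))$ on $[1/3,2/3]$. Hence this interval is a union of at most $4D+1$ points and subintervals, on each of which $\Phi$ stays inside $X$ or outside $X$. By \eqref{alternate}, at least $2N+1$ such pieces are needed. This is impossible for $N>2D$.
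\end{proof}

\section{The complexity of the limit depth}

An instance of {\sc Subset Sum} consists of positive integers $s_1,\ldots,s_\nu,S$, written in binary. It is \emph{solvable} if $S=\sum_js_jt_j$ for some $t_1,\ldots,t_\nu\in\{0,1\}$. Deciding solvability is NP-complete \cite[Problem SP13]{GJ}. We may assume that $\nu\ge2$ and $S\le H:=s_1+\cdots+s_\nu$.

We first restate solvability in terms of residues. Put $M:=256H+1$ and $B:=M^\nu$, and define
$$a_k:=M^{\nu-k},\qquad b_k:=0,\qquad c_k:=2M^{\nu-1}-1\qquad(1\le k\le\nu),$$
$$a_{\nu+1}:=\sum_{k=1}^\nu s_ka_k,\qquad b_{\nu+1}:=SM^{\nu-1},\qquad c_{\nu+1}:=(S+1)M^{\nu-1}-1.$$
Note that $B$ is odd. Since $a_k\le HM^{\nu-1}$ and $2\nu+S+1\le4H$, we have
\begin{equation}\label{narrow}
0<a_k<B/256,\qquad 0\le b_k\le c_k,\qquad\sum_{k=1}^{\nu+1}c_k<B/64.
\end{equation}
Let $[y]_B\in\{0,\ldots,B-1\}$ denote the residue of an integer $y$ modulo $B$.

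\begin{lem}\label{residue}
The instance is solvable if and only if there is an integer $t$ with
\begin{equation}\label{res}
b_k\le[a_kt]_B\le c_k\qquad(1\le k\le\nu+1).
\end{equation}
\end{lem}

\begin{proof}
Write $[t]_B=\sum_{k=1}^\nu t_kM^{k-1}$ with $0\le t_k<M$. For $k\le\nu$ we have
$$[a_kt]_B=t_kM^{\nu-1}+\rho_k,\qquad\text{where }\ \rho_k:=M^{\nu-k}\sum_{j<k}t_jM^{j-1}<M^{\nu-1}.$$
So the first $\nu$ conditions in \eqref{res} say that every $t_k$ is $0$ or $1$. In that case $\rho_k<2M^{\nu-2}$, and $\rho:=\sum_ks_k\rho_k<M^{\nu-1}$. As $H+1\le M$, we obtain
$$[a_{\nu+1}t]_B=M^{\nu-1}\sum_{k=1}^\nu s_kt_k+\rho.$$
The last condition in \eqref{res} then says that $\sum_ks_kt_k=S$.
\end{proof}

Next we turn the conditions \eqref{res} into conditions on a common denominator. Put
$$m:=4\nu+8,\qquad Q:=2B^2+4m(m+1)+1,\qquad Q':=Q+2B,$$
and define intervals $J_k=[\xi_k,\eta_k]$ by
$$J_0:=\Big[\frac12+\frac1{2Q'},\ \frac12+\frac1{2Q}\Big],$$
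$$J_k:=\Big[\frac{a_k}B-\frac{c_k}{BQ},\ \frac{a_k}B-\frac{b_k}{BQ'}\Big]\qquad(1\le k\le\nu+1).$$
Let $\varepsilon$ be the sum of their lengths. From \eqref{narrow} and $Q\ge64B$ we get
\begin{equation}\label{eps}
0<\varepsilon\le\frac B{Q^2}+\frac1{64Q}\le\frac1{32Q}.
\end{equation}

\begin{lem}\label{intervals}
Let $t$ be an integer with $0<t<2Q$. Each of the intervals $tJ_0,\ldots,tJ_{\nu+1}$ contains an integer if and only if $t$ is odd, $Q\le t\le Q'$, and \eqref{res} holds.
\end{lem}

\begin{proof}
An integer $y$ lies in $tJ_0$ exactly when $t/Q'\le2y-t\le t/Q$. As $0<t<2Q$, this requires $2y-t=1$. So $tJ_0$ contains an integer if and only if $t$ is odd and $Q\le t\le Q'$.

Assume now that $Q\le t\le Q'$ and $k\ge1$. An integer $y$ lies in $tJ_k$ exactly when
$$b_kt/Q'\le a_kt-By\le c_kt/Q.$$
Since $0\le b_k\le c_k<B$ and $B(Q'-Q)<Q$, the left-hand side lies in $(b_k-1,b_k]$ and the right-hand side lies in $[c_k,c_k+1)$. So the condition is equivalent to $b_k\le a_kt-By\le c_k$. Such a $y$ exists if and only if $b_k\le[a_kt]_B\le c_k$.
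\end{proof}

We can now prove the second main result.

\begin{thm}\label{hard}
It is NP-hard to compute the limit depth of the edge ideal of a weighted path. More precisely, it is NP-hard to decide whether \eqref{burch} is an equality, even for paths with $\dim R-\ell(I)=1$.
\end{thm}

\begin{proof}
Given an instance of {\sc Subset Sum}, we keep the notation above, put $h:=2\nu+4=m/2$, and set
$$(\delta_1,\ldots,\delta_h):=(\eta_0,\ \eta_1,-\xi_1,\ \ldots,\ \eta_{\nu+1},-\xi_{\nu+1},\ -\xi_0).$$
These numbers add up to $\varepsilon$. By \eqref{narrow}, $|\eta_k|<1/32$ for $k\ge1$. Hence each partial sum $\gamma_k$ with $1\le k<h$ differs from $1/2$ by at most $1/(2Q)+\varepsilon+1/32<1/4$, and Lemma \ref{build} applies. Let $w$ be the product of the numerators of the positive rational numbers $1+\delta_k$, let $w_1,\ldots,w_m$ be as in that lemma, and put
$$w_0:=(2Q-1)w,\qquad I:=I(w_0,\ldots,w_m).$$
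The path is admissible, $1/\lambda\le4w$, and $\dim R-\ell(I)=1$. The numerator and denominator of each $\delta_k$ have $O(\nu\log H)$ binary digits, so the weights can be computed in polynomial time. It suffices to show that the limit depth of $I$ is $1$ if the instance is solvable, and $0$ otherwise.

Let $t$ be an integer with $0<t<2Q$. By \eqref{eps} we have $8\varepsilon t<1$. In particular each interval $tJ_k$ has length less than $1$. So $\lfloor t\eta_k\rfloor+\lfloor-t\xi_k\rfloor$ equals $0$ if $tJ_k$ contains an integer, and $-1$ if it does not. By Lemmas \ref{build} and \ref{intervals}, there is $g\in\C$ with $g_1=t$ if and only if $t$ is odd, $Q\le t\le Q'$, and \eqref{res} holds.

{\it Case $1$: the instance is solvable.} Since $B$ is odd, the odd integers in $[Q,Q']$ represent all residues modulo $B$. By Lemma \ref{residue}, one of them satisfies \eqref{res}. As $Q'<2Q$, it follows that $\mu\le wQ'$. Therefore
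$$\mu+m(m+1)/\lambda\le w\big(Q+2B+4m(m+1)\big)\le w(2Q-1)=w_0,$$
and the limit depth is $1$ by Theorem \ref{threshold}.

{\it Case $2$: the instance is not solvable.} By Lemma \ref{residue}, no integer satisfies \eqref{res}. Hence every $g\in\C$ has $g_1\ge2Q$, and
$$\mu\ge2Qw>\max\{w_0,4w\}\ge\max\{w_0,1/\lambda\}.$$
The limit depth is $0$ by Theorem \ref{threshold}.
\end{proof}

The limit depth of an unweighted forest is its number of components. For weighted forests even a rough estimate is hard to obtain.

\begin{cor}
Fix $0<\tau<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes the limit depth of every weighted forest up to an additive error of $r^{1-\tau}$, where $r$ is the number of vertices.
\end{cor}

\begin{proof}
Take the path constructed in the proof of Theorem \ref{hard}, with $r_0=m+2$ vertices, and form the disjoint union of $c:=(3r_0)^{\lceil1/\tau\rceil}$ copies of it. This forest has polynomial size, and $r^{1-\tau}=(cr_0)^{1-\tau}\le c/3$. It is enough to show that its limit depth is at least $c$ if the instance is solvable, and $0$ otherwise.

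Let $I\subset A$ and $I'\subset A'$ be nonzero proper monomial ideals in polynomial rings with disjoint sets of variables, and let $R=A\otimes_KA'$. It follows from \cite[Theorem 2.4]{HTT} that
$$\depth R/(I+I')^n\ge\min_{k\ge1}\depth A/I^k+\min_{k\ge1}\depth A'/(I')^k\qquad(n\ge1).$$
In the solvable case Proposition \ref{heavy} applies to each copy. By induction on the number of copies, the depth is at least $c$ for every power.

For the other case, let $f$ and $f'$ be monomials representing nonzero socle elements of $A/I^k$ and $A'/(I')^l$. For a variable $x$ of $A$, a product of $k$ monomial generators of $I$ divides $xf$ but not $f$. Removing a factor divisible by $x$ shows that $f\in I^{k-1}$. Likewise $f'\in(I')^{l-1}$. Hence $ff'$ represents a nonzero socle element of $R/(I+I')^{k+l-1}$. So limit depth zero passes from the components to their union.
\end{proof}

\begin{rem}
The weights in the proof of Theorem \ref{hard} are exponentially large. We do not know whether the limit depth of a path can be computed in time polynomial in its length and its largest weight.
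\end{rem}

\end{document}
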